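\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{On the roots of Steiner and Weyl polynomials in critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the roots of the Steiner polynomial of a convex set and of the Weyl
polynomials of its boundary. The Alexandrov--Fenchel inequalities force the
roots of the Steiner polynomial into the left half plane in dimensions up to
$9$, and in no higher dimension. We prove that for the Euclidean ball the
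conclusion nevertheless holds in dimension $10$. The proof rests on a reverse
inequality of Alexandrov--Fenchel type. Counterexamples are known from dimension
$12$ on, so only dimension $11$ remains undecided. We also show that all Weyl
polynomials of all closed convex surfaces of dimension $n$ have simple imaginary
roots if and only if $n\le7$. Finally, we prove Katsnelson's two conjectures on
the entire functions attached to squeezed balls.
\end{abstract}
\maketitle
\tableofcontents

\section{Steiner and Weyl polynomials.}

Let $B^n$ be the unit ball of $\R^n$ and $\omega_n$ its volume. A compact convex
set $V\subset\R^n$ is \emph{solid} if it has interior points. Its
\emph{Steiner polynomial} is
\[
S_V(t)=\Vol_n(V+tB^n)=\sum_{k=0}^n\binom nk a_kt^k,\qquad
a_k=a_k(V)=\Vol(V[n-k],B^n[k]).
\]
The mixed volumes $a_k$ are the cross-sectional measures denoted by $v_{n-k}$ in
\cite{K}. For solid $V$ they are positive. By the Alexandrov--Fenchel
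inequalities they form a log-concave sequence, that is, the \emph{deficits}
\[
\delta_k=1-\frac{a_{k-1}a_{k+1}}{a_k^2}
\]
are non-negative. Standard facts on mixed volumes are taken from \cite{Sch}.

Let $\mathscr M=\partial V$, where $V\subset\R^{n+1}$ is solid. We call
$\mathscr M$ a proper closed convex surface of dimension $n$. Its
\emph{Weyl polynomial} of index $p=1,2,\dots$ is (see \cite[Sections 1 and 9]{K})
\begin{equation}\label{weyl}
W^p_{\mathscr M}(t)=\sum_{l=0}^{[n/2]}
\frac{(n+1)!\;a_{2l+1}(V)}{2^l\,l!\,(n-2l)!\,(p+2)(p+4)\cdots(p+2l)}\,t^{2l}.
\end{equation}
For $p=\infty$ the product $(p+2)\cdots(p+2l)$ is omitted. The same formula is
used when $V$ is not solid. For smooth $\mathscr M$, finite $p$ and small $t$,
the tube of radius $t$ around $\mathscr M$ in $\R^{n+p}$ has volume
$\omega_pt^pW^p_{\mathscr M}(t)$.

\begin{defn}
Following \cite{K}, we call a polynomial \emph{dissipative} if its roots have
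negative real parts, and \emph{conservative} if its roots are simple and purely
imaginary.
\end{defn}

\section{Formulation of main results.}

\subsection*{Steiner polynomials in low dimension}

\begin{thm}\label{T1}
If $n\le10$, the Steiner polynomial of every solid compact convex set
$V\subset\R^n$ is dissipative.
\end{thm}

\begin{rem}
For $n\le5$ this is due to Teissier \cite{Te} and Katsnelson \cite{K}. Henk and
Hern\'andez Cifre \cite[Proposition 1.1]{HH2} proved it for $n\le9$, even with an
arbitrary convex body $E$ in place of the ball. In that generality it is false
for $n=10$ and $n=11$, as Henk, Hern\'andez Cifre and Saor\'in showed \cite{HHS}.
For the ball it is false for $n=12$ \cite[Remark 3.2]{HH1}, and hence, on taking
products with large cubes, for all $n\ge12$.

The new case is thus $n=10$. Every positive log-concave sequence is the sequence
of mixed volumes of some pair $(V,E)$, see \cite{HHS}. So this case cannot be
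derived from the inequalities $\delta_k\ge0$. We do not decide the case $n=11$.
\end{rem}

The additional information that we use is a \emph{lower} bound for $a_k$, valid
when the next few deficits are small.

\begin{defn}
For a positive log-concave sequence $(a_j)$, put
\begin{gather*}
\Theta_k=\frac{a_k\,a_{k+4}\,a_{k+5}}{a_{k+3}^3},\\
\Delta_k=\Big(\delta_{k+2}(1-\delta_{k+3})^2(1-\delta_{k+4}),\ \delta_{k+3},\
\delta_{k+4},\ \frac{\delta_{k+5}}{1-\delta_{k+5}}\Big)\in\R^4 .
\end{gather*}
We also fix the weights
\[
\bw_1=(2.8,\ 13,\ 13,\ 3.5),\qquad \bw_2=(3.19,\ 12.3,\ 11.3,\ 2.36).
\]
\end{defn}

\begin{thm}\label{T2}
For every solid compact convex set $V\subset\R^{10}$,
\[
\Theta_1+\bw_1\cdot\Delta_1\ge0.2302\qquad\text{and}\qquad
\Theta_2+\bw_2\cdot\Delta_2\ge0.2064 .
\]
\end{thm}

For general log-concave sequences both left hand sides can be arbitrarily small.
Theorems \ref{T1} and \ref{T2} are proved in Section \ref{Sproof}.

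\subsection*{Weyl polynomials in low dimension}
It is shown in \cite{K} that the Weyl polynomials of all indices are
conservative when $n\le5$. The exact range for this statement is $n\le7$.

\begin{thm}\label{T3}
Let $n\ge2$ and $1\le p\le\infty$.
\begin{enumerate}
\item Suppose that $n\le7$, or that $n=8$ and $p\le26$, or that $n=9$ and
$p\le3$. Then $W^p_{\mathscr M}$ is conservative for every proper closed convex
surface $\mathscr M$ of dimension $n$.
\item Suppose that $n\ge8$ and $p\ge27$, or that $n\ge12$. Then
$W^p_{\mathscr M}$ is not conservative for some smooth closed convex surface
$\mathscr M$ of dimension $n$.
\end{enumerate}
\end{thm}

\subsection*{Squeezed balls}
For $\lambda\ge0$ put
\[
M_\lambda(z)=\sum_{k\ge0}
\frac{\Gamma(\lambda+1)\,\Gamma(\frac k2+1)}{\Gamma(\frac k2+1+\lambda)}\,
\frac{z^k}{k!}.
\]

\begin{thm}\label{T4}
Let $0\le\lambda\le2$.
\begin{enumerate}
\item All roots of $M_\lambda$ have negative real parts.
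\item All roots of
$\sum_{l\ge0}t^l/\big(\Gamma(l+\frac12)\Gamma(l+1+\lambda)\big)$ are negative
and simple.
\end{enumerate}
Moreover, for every $n$ the polynomial $t^{-3}S_{B^n\times0^3}(t)$ is
dissipative and the polynomial $W^3_{\partial(B^n\times0)}$ is conservative.
\end{thm}

\begin{rem}
Statements (1) and (2) are Conjectures 1 and 2 of \cite{K}. They are proved
there for $\lambda\le1$ and $\lambda=2$, and are shown to fail for $\lambda>2$.
Codimension $3$ and index $3$ were the cases left open in \cite{K}. The function
in (2) is a ${}_1F_2$ function. Real roots of such functions are studied in
\cite{CCP}, whose results we do not use.
\end{rem}

\section{Polynomials of degree ten with an imaginary root.}

\begin{lem}\label{Lpoly}
Let $a_0,\dots,a_{10}$ be positive and log-concave, and suppose that
$\sum_k\binom{10}ka_k\,i^k=0$. Then
\[
\Theta_1+\bw_1\cdot\Delta_1<0.2302\qquad\text{or}\qquad
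\Theta_2+\bw_2\cdot\Delta_2<0.2064 .
\]
\end{lem}

\begin{proof}
Put $c_k=a_k$ if $a_3\ge a_7$, and $c_k=a_{10-k}$ otherwise. In both cases
$c_3\ge c_7$ and
\begin{align}
120(c_3+c_7)&=252c_5+10(c_1+c_9),\label{odd}\\
45c_2+c_{10}&=210(c_4-c_6)+45c_8+c_0.\label{even}
\end{align}
In this proof $\delta_k$ denotes the deficits of $(c_k)$, and $r_k=1-\delta_k$.
We use throughout that $c_{k+2}/c_k$ is non-increasing in $k$. Put
\begin{gather*}
x=\frac{c_6}{c_4},\qquad Y=\frac{c_2c_6}{c_4^2}=r_3r_4^2r_5,\qquad
g(x)=\frac{14}3x(1-x),\\
x_0=\frac{1+7^{-1/2}}2=0.68898\ldots,\qquad
x_1=\frac{2.1-\sqrt{0.41}}2=0.72984\ldots
\end{gather*}
Thus $g(x_0)=1$ and $x_1+1/x_1=2.1$.

\emph{Step 1: $x_0<x<x_1$.} Let $b=c_5/c_3$. By \eqref{odd} we have $b<1$ and
$b+1/b>2.1$. Hence $x\le b<x_1$, and $c_{k+2}<c_k$ for $k\ge3$. Now
\eqref{even} gives
\begin{equation}\label{Yg}
1\ge Y>g(x)+\frac{x\,(c_8-c_{10}/45)}{c_4}>g(x).
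\end{equation}
So either $x>x_0$ or $x<0.312$.

Suppose that $x<0.312$. Then $c_2/c_4>\frac{14}3(1-x)>3.2$, so $b<0.3125$.
Equation \eqref{odd} gives
\[
12c_3-25.2c_5<c_1<12c_3 .
\]
Therefore $b'=c_3/c_1$ satisfies $b'<0.25$ and, since $b\le b'$, also
$12b'-25.2b'^2<1$. This forces $b'<0.11$. By \eqref{even},
\[
c_1/c_3\ge c_0/c_2>45-210\,c_4/c_2\ge45-210b'>21,
\]
which contradicts $c_1<12c_3$.

\emph{Step 2: the deficits are small.} We have $c_3/c_5=r_4r_5/x$ and
$c_7/c_5=xr_5r_6$. Divide \eqref{odd} by $120r_5c_5$ and use
$1/r_5\ge1+\delta_5$. This gives
\begin{equation}\label{O2}
\frac{c_1}{12r_5c_5}+\frac{\delta_4}x+2.1\delta_5+x\delta_6<x+\frac1x-2.1 .
\end{equation}
The functions $x+1/x$ and $1-g(x)$ are convex. Comparing them with their chords
on $[x_0,x_1]$, we get
\begin{equation}\label{chords}
\begin{gathered}
x+1/x-2.1\le0.989\,(x_1-x)<0.0405,\\
1-Y<1-g(x)\le1.955\,(x-x_0)<0.08 .
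\end{gathered}
\end{equation}
In particular $\delta_4<0.03$, $\delta_5<0.02$ and $\delta_6<0.06$. Hence
\begin{equation}\label{1Y}
1-Y=\delta_3r_4^2r_5+(1-r_4^2r_5)\ge\delta_3r_4^2r_5+1.93\,\delta_4+\delta_5 .
\end{equation}

\emph{Step 3: the case $c_k=a_k$.} Here $c_1/c_5=\Theta_1r_5/x^2$. Multiplying
\eqref{O2} by $12x^2$, we obtain
\[
\Theta_1+8.26\,\delta_4+11.9\,\delta_5+3.92\,\delta_6<G(x):=12x-25.2x^2+12x^3 .
\]
We have $G(x_0)<0.2302$. The convex function $G'$ is less than $-5.6$ at $x_0$
and at $x_1$, hence on $[x_0,x_1]$. By \eqref{chords},
$G(x)<0.2302-2.86\,(1-Y)$. Together with \eqref{1Y} and $r_6>0.94$, this gives
the first alternative.

\emph{Step 4: the case $c_k=a_{10-k}$.} Here
$\Theta_2=c_8c_4c_3/c_5^3$, so that
\[
c_8/c_4=\Theta_2\,x^2/(r_4r_5^2)\ge\Theta_2\,x^2 .
\]
Also $\Delta_2\le(\delta_6,\delta_5,\delta_4,\delta_3/r_3)$ componentwise. By
\eqref{Yg} and \eqref{chords} we have $\frac{44}{45}x^2c_8/c_6<0.08$, whence
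$c_{10}/c_8\le c_8/c_6<0.18$. Using \eqref{Yg} again,
\[
0.996\,\Theta_2+\frac{1-Y}{x^3}<H(x):=\frac{1-g(x)}{x^3}.
\]
We have $H(x_1)<0.2055$ and $H'(x)=(28x-9-14x^2)/(3x^4)$. The concave function
$28x-9-14x^2-13.8x^4$ is positive at $x_0$ and $x_1$, so $H'>4.6$ on
$[x_0,x_1]$. By \eqref{O2} and \eqref{chords},
\[
H(x)<0.2055-4.65\,(1.37\,\delta_4+2.1\,\delta_5+0.688\,\delta_6).
\]
Finally $x^{-3}>2.57$ and $\delta_3r_4^2r_5=Y\delta_3/r_3\ge0.92\,\delta_3/r_3$.
With \eqref{1Y} we arrive at
\[
0.996\,\Theta_2+3.19\,\delta_6+12.3\,\delta_5+11.3\,\delta_4
+2.36\,\delta_3/r_3<0.2055 .
\]
Since $0.2055/0.996<0.2064$, the second alternative holds.
\end{proof}

\section{The Alexandrov--Fenchel forms and the area measures.}\label{Sforms}

In Sections \ref{Sforms}--\ref{Sproj} the set $V\subset\R^n$ is assumed to be
\emph{smooth}. By this we mean that its support function $h$ is $C^\infty$ on
$S^{n-1}$ and that $R=\nabla^2h+h\,\mathrm{Id}$ is positive definite. Orthogonal
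projections of smooth sets are smooth. We write $e_l$ for the $l$-th elementary
symmetric function of a vector, or of the eigenvalues of a matrix.

Mixed volumes extend by linearity to differences of support functions. Define
the measures $\sigma_k$ on $S^{n-1}$ and the bilinear forms $Q_k$ by
\begin{align*}
\int\psi\,d\sigma_k&=\Vol(\psi,V[n-k],B^n[k-1]),&&1\le k\le n,\\
Q_k(\varphi,\psi)&=\Vol(\varphi,\psi,V[n-k-1],B^n[k-1]),&&1\le k\le n-1 .
\end{align*}
The mass of $\sigma_k$ is $a_k$, and $n\sigma_1$ is the surface area measure of
$V$. Put
\[
\la\psi\ra_k=\frac1{a_k}\int\psi\,d\sigma_k,\qquad \rho_k=\frac{a_k}{a_{k+1}},
\qquad
\mathcal E_k(\varphi,\psi)=\la\varphi\ra_{k+1}\la\psi\ra_{k+1}
-\frac{Q_k(\varphi,\psi)}{a_{k+1}} .
\]
The Alexandrov--Fenchel inequality says that $\mathcal E_k$ is positive
semidefinite. This point of view goes back to Hilbert and Alexandrov; see
\cite{SvH}. Part (2) of the next lemma uses the Euclidean structure.

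\begin{lem}\label{Lform}
Let $1\le k\le n-1$.
\begin{enumerate}
\item $|\la\psi\ra_k-\la\psi\ra_{k+1}|\le\sqrt{\delta_k\,\mathcal E_k(\psi,\psi)}$.
\item If $\psi$ is $C^2$, then
\[
\mathcal E_k(\psi,\psi)\le\tfrac1k\la|\nabla\psi|^2\ra_{k+1}
-\big(\la\psi^2\ra_{k+1}-\la\psi\ra_{k+1}^2\big)
\le\tfrac1k\max|\nabla\psi|^2 .
\]
\item $\la(u\cdot\xi)^2\ra_{k+1}\le\frac1{k+1}$ for every unit vector $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\mathcal E_k(h,h)=\rho_k^2\delta_k$ and
$\mathcal E_k(h,\psi)=\rho_k(\la\psi\ra_{k+1}-\la\psi\ra_k)$. So (1) is the
Cauchy--Schwarz inequality for $\mathcal E_k$.

Let $j=n-1-k$, and let $T=\partial e_{j+1}(R)/\partial R$ be the Newton tensor.
It is divergence free. In an eigenbasis of $R$ one sees that
$0\le T\le e_j(R)\,\mathrm{Id}$ and $\operatorname{tr}T=k\,e_j(R)$. With
$c^{-1}=n\binom{n-1}j$ we have $d\sigma_{k+1}=c\,e_j(R)\,du$ and
\begin{align*}
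Q_k(\psi,\psi)&=\frac ck\int\psi\,
\operatorname{tr}\big(T(\nabla^2\psi+\psi\,\mathrm{Id})\big)\,du\\
&=\int\psi^2d\sigma_{k+1}-\frac ck\int T\nabla\psi\cdot\nabla\psi\,du
\ \ge\int\Big(\psi^2-\frac{|\nabla\psi|^2}k\Big)d\sigma_{k+1}.
\end{align*}
This proves (2). For $\psi(u)=u\cdot\xi$ we have $\la\psi\ra_{k+1}=0$ and
$|\nabla\psi|^2=1-\psi^2$. So (3) follows from (2) and
$\mathcal E_k(\psi,\psi)\ge0$.
\end{proof}

By (3), the measure $\sigma_6$ is spread over at least six directions. We now
transfer this property to $\sigma_1$. For $n\ge6$ put
\begin{equation}\label{yz}
\begin{gathered}
y=1-\frac{a_1a_5}{a_3^2},\qquad
s=\sqrt{\frac{\delta_3}3}+\sqrt{\frac{\delta_4}4},\qquad
z=2s+s^2+\sqrt{\frac{\delta_5}5},\\
\varepsilon=2y+z,\qquad M=\frac{a_5}{a_3^2}\int u\otimes u\;d\sigma_1(u).
\end{gathered}
\end{equation}
The matrix $M$ is positive semidefinite and has trace $1-y$.

\begin{lem}\label{Lspread}
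We have $e_2(M)\ge\frac5{12}\,(1-\frac65\varepsilon)(1+z)$ and
$\sqrt{e_3(M)}\ge\sqrt{\frac5{54}}\,(1-\frac32\varepsilon)(1+z)$.
\end{lem}

\begin{proof}
Let $P$ be an orthogonal projection of rank $j$. Put $\tau(u)=|Pu|^2$ and
$t_k=\la\tau\ra_k$. Since $|\nabla\tau|^2=4\tau(1-\tau)\le1$, Lemma \ref{Lform}
gives
\[
t_6\le j/6,\qquad t_5\le t_6+\sqrt{\delta_5/5},\qquad t_3\le t_5+s .
\]
The function $1+\tau$ is a support function, because on $u^\perp$ the form
$\nabla^2\tau+(1+\tau)\mathrm{Id}$ equals $2P+(1-\tau)\mathrm{Id}\ge0$. By the
Alexandrov--Fenchel inequality, the sequence $a_k(1+t_k)$ is therefore
log-concave. Hence
\[
(1-y)(1+t_1)\le\frac{(1+t_3)^2}{1+t_5}\le1+t_5+2s+s^2 .
\]
It follows that $\operatorname{tr}(PM)=(1-y)t_1\le j/6+y+z$. So the sum of the
$j$ largest eigenvalues of $M$ is at most $j/6+y+z$, for every $j$.

Both assertions are trivial if $\varepsilon>5/6$. Otherwise the eigenvalues of
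$M$ are majorized by a vector $(\mu_1,\mu')$, where
\[
\mu_1=\tfrac16+y+z,\qquad \mu'=(\tfrac16,\dots,\tfrac16,r,0,\dots,0),\qquad
0\le r\le\tfrac16,
\]
and $\mu'$ has sum $m=\frac56-\varepsilon$. Since the entries of $\mu'$ are at
most $\frac16$,
\[
2e_2(\mu')\ge m(m-\tfrac16),\qquad 3e_3(\mu')\ge(m-\tfrac13)\,e_2(\mu').
\]
The functions $e_l$ are Schur concave. Therefore
\begin{align*}
e_2(M)&\ge\tfrac12m\,(2\mu_1+m-\tfrac16)=\tfrac12m\,(1+z),\\
e_3(M)&\ge\tfrac16m(m-\tfrac16)(3\mu_1+m-\tfrac13)
=\tfrac5{54}(1-\tfrac65\varepsilon)(1-\tfrac32\varepsilon)(1+y+2z).
\end{align*}
The first line is the first assertion. For the second we may assume
$\varepsilon\le2/3$. Then
$1-\frac65\varepsilon\ge(1-\frac32\varepsilon)(1+0.3z)$, and
$(1+0.3z)(1+2z)\ge(1+z)^2$ because $z\le3/4$.
\end{proof}

\section{A lower bound for the volume.}

The first half of the next proof is a restricted form of Zhang's projection
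inequality \cite{Zh}, obtained by the covariogram method of \cite{GZ}.
Restricted inequalities of this kind are used in \cite[Section 5]{AB}.

\begin{lem}\label{Lzhang}
For $2\le l\le n-1$,
\[
a_0^{\,l-1}a_l\ \ge\ \frac{\binom{n+l}l}{\binom nl\,\omega_l}\;
e_l\Big(\int u\otimes u\;d\sigma_1\Big).
\]
\end{lem}

\begin{proof}
Let $F$ be a subspace of dimension $l$. Let $Z$ be the orthogonal projection to
$F$ of the projection body of $V$. Its support function is
$h_Z(x)=\frac n2\int|u\cdot x|\,d\sigma_1$, $x\in F$. Put
$f(x)=\Vol_n(V\cap(V+x))$ for $x\in F$. By the Brunn--Minkowski inequality,
$f^{1/n}$ is concave on its support. Also $f(0)=a_0$, and the one-sided
derivative of $f$ at $0$ along $x$ is $-h_Z(x)$. Hence
$f\le a_0\big(1-h_Z/(na_0)\big)_+^n$. By the Cauchy--Schwarz inequality and
Fubini's theorem,
\[
\frac{a_0^2}{\Vol_{n-l}(V|F^\perp)}\le
\int_{F^\perp}\Vol_l\big(V\cap(F+v)\big)^2dv=\int_Ff
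\le\frac{a_0\,(na_0)^l\,\Vol_l(Z^\circ)}{\binom{n+l}l}.
\]
The Blaschke--Santal\'o inequality
$\Vol_l(Z)\Vol_l(Z^\circ)\le\omega_l^2$ and the formula for the volume of a
zonoid now give
\[
a_0^{\,l-1}\Vol_{n-l}(V|F^\perp)\ge\frac{\binom{n+l}l}{\omega_l^2\;l!}
\int|\det(u_1|F,\dots,u_l|F)|\;d\sigma_1^{\otimes l}.
\]
We average over $F$. By Kubota's formula, the mean of $\Vol_{n-l}(V|F^\perp)$ is
$\frac{\omega_{n-l}}{\omega_n}a_l$, and the mean of $|\det|$ is
$\frac{\omega_l\omega_{n-l}}{\omega_n}\binom nl^{-1}|u_1\wedge\dots\wedge u_l|$.
It remains to note that
$|u_1\wedge\dots\wedge u_l|\ge|u_1\wedge\dots\wedge u_l|^2$. By the
Cauchy--Binet formula, the integral of this square is
$l!\,e_l(\int u\otimes u\,d\sigma_1)$.
\end{proof}

\begin{lem}\label{Lbase}
\begin{enumerate}
\item If $n=9$, then $\Theta_0+(1.5,\ 7,\ 6,\ 1.5)\cdot\Delta_0>0.2302$.
\item If $n=8$, then $\Theta_0+(1,\ 3.7,\ 2.3,\ 0.38)\cdot\Delta_0>0.2064$.
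\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{Lzhang} with $(n,l)=(9,3)$ and $(n,l)=(8,2)$. Since
$a_4^2\ge a_3a_5$ and $a_3a_4\ge a_2a_5$, we obtain
\[
\Theta_0^2\ge\frac{55}{28\pi}\,e_3(M)\quad(n=9),\qquad
\Theta_0\ge\frac{45}{28\pi}\,e_2(M)\quad(n=8).
\]
Lemma \ref{Lspread}, with $\varepsilon=2y+z$, turns these into
\begin{align}
\Theta_0&\ge0.2406\,\big[1-0.5z-1.5z^2-3y(1+z)\big]&&(n=9),\label{b9}\\
\Theta_0&\ge0.21315\,\big[1-0.2z-1.2z^2-2.4y(1+z)\big]&&(n=8).\label{b8}
\end{align}
Let $(w_1,\dots,w_4)$ be the weight vector in the assertion, and let $d$ be the
first component of $\Delta_0$. Put $S_1=w_1d$ and
$S_2=w_2\delta_3+w_3\delta_4+w_4\delta_5$. It suffices to show that
$\Theta_0+S_1+S_2$ exceeds the stated constant. We may assume that $S_2$ does
not exceed that constant.

Since $1-y=(1-\delta_2)(1-\delta_3)^2(1-\delta_4)$, we have
$y\le d+2\delta_3+\delta_4$. Moreover
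$z\le(1+\frac s2)(2s+\sqrt{\delta_5/5})$. By the Cauchy--Schwarz inequality,
\[
s^2\le\Big(\frac1{3w_2}+\frac1{4w_3}\Big)S_2,\qquad
z^2\le\Big(1+\frac s2\Big)^2
\Big(\frac4{3w_2}+\frac1{w_3}+\frac1{5w_4}\Big)S_2 .
\]

(1) Here $s\le0.144$, $z^2\le0.57S_2$, $z\le0.37$ and
$y\le0.667S_1+0.286S_2$. Also $0.5z\le0.04+1.57z^2$. So \eqref{b9} gives
\[
\Theta_0\ge0.2406\,[0.96-3.07z^2-4.11y]\ge0.2309-0.71\,(S_1+S_2).
\]

(2) Here $s\le0.203$, $z^2\le1.61S_2$, $z\le0.58$ and $y\le S_1+0.541S_2$. Also
$0.2z\le0.031+0.323z^2$. So \eqref{b8} gives
\[
\Theta_0\ge0.21315\,[0.969-1.523z^2-3.792y]\ge0.2065-0.97\,(S_1+S_2).\qedhere
\]
\end{proof}

\section{Passing to a hyperplane projection.}\label{Sproj}

For a unit vector $\xi$, let $V_\xi=V|\xi^\perp$, regarded as a subset of
$\R^{n-1}$. Projection lowers the indices by one. The next lemma shows that it
can be done without increasing the deficits too much.

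\begin{lem}\label{Llift}
Let $1\le k\le n-6$, $\alpha=\sqrt{\delta_{k+3}}$ and
$\beta=\sqrt{\delta_{k+4}}$. Suppose that
\begin{align*}
\Lambda_1&\ge\big(1+\tfrac1{\sqrt{k+2}}\big)(1+\alpha),&
\Lambda_2&\ge\big(1+\tfrac1{\sqrt{k+3}}\big)(1+\alpha)(1+\beta),\\
\Lambda_3&\ge\big(1+\tfrac1{\sqrt{k+4}}\big)(1+\alpha)^3,&
\Lambda_4&\ge\big(1+\tfrac1{\sqrt{k+5}}\big)(1+\alpha)^3(1+\beta).
\end{align*}
If $0\le w_j'\le w_j/\Lambda_j$ for $j=1,\dots,4$, then for some $\xi$
\[
\Theta_{k-1}(V_\xi)+\bw'\cdot\Delta_{k-1}(V_\xi)\le
\Theta_k(V)+\bw\cdot\Delta_k(V).
\]
\end{lem}

\begin{proof}
Let $\avg$ denote the mean over $\xi\in S^{n-1}$. Put $c=\avg|\xi_1|$ and
\[
\varphi_j(\xi)=c^{-1}\la|u\cdot\xi|\ra_j,\qquad A_j(\xi)=a_j\varphi_j(\xi).
\]
Then $\avg\varphi_j=1$ and $a_{j-1}(V_\xi)=\frac{nc}2A_j(\xi)$. Hence
$\Theta_{k-1}(V_\xi)$ and $\Delta_{k-1}(V_\xi)$ are the quantities $\Theta_k$
and $\Delta_k$ of the sequence $(A_j(\xi))$. We mark quantities formed from this
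sequence by the superscript $\xi$.

Put $\eta_j=\varphi_j/\varphi_{j+1}-1$. The function $|u\cdot\xi|$ is the
support function of a segment, so $Q_j(|u\cdot\xi|,|u\cdot\xi|)=0$. Lemma
\ref{Lform}(1) therefore gives $|\eta_j|\le\sqrt{\delta_j}$. In particular,
\begin{equation}\label{ratio}
\rho_j^\xi=\rho_j(1+\eta_j)\le\rho_j(1+\sqrt{\delta_j}).
\end{equation}
Next consider $\psi(u)=c^{-1}\avg\big(\eta_j(\xi)|u\cdot\xi|\big)$. This
function is smooth, and it is Lipschitz with constant $\sqrt{\delta_j}$. By
Lemma \ref{Lform}(1) and (2),
\[
\avg(\eta_j^2\varphi_{j+1})=\la\psi\ra_j-\la\psi\ra_{j+1}\le\delta_j/\sqrt j .
\]
Put $q_j=a_j^2/a_{j+1}$, so that $q_j\delta_j=q_j-a_{j-1}$. Since
$\avg(\eta_j\varphi_{j+1})=0$, we get for $j\ge2$
\begin{equation}\label{var}
\avg(q_j^\xi\delta_j^\xi)
=q_j\avg\big((1+\eta_j)^2\varphi_{j+1}\big)-a_{j-1}
\le\big(1+\tfrac1{\sqrt j}\big)\,q_j\delta_j .
\end{equation}

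Let $m=k+3$ and $\Omega=a_m^3/(a_{m+1}a_{m+2})$. For every positive sequence we
have $\Omega\,\Theta_k=a_k$, and the four components of $\Omega\,\Delta_k$ are
\[
\rho_m\,q_{m-1}\delta_{m-1},\quad \rho_m\rho_{m+1}\,q_m\delta_m,\quad
\rho_m^3\,q_{m+1}\delta_{m+1},\quad \rho_m^3\rho_{m+1}\,q_{m+2}\delta_{m+2}.
\]
We apply these identities to $(A_j(\xi))$ and to $(a_j)$. By \eqref{ratio} and
\eqref{var},
\[
\avg\big(\Omega^\xi\,(\Theta_k^\xi+\bw'\cdot\Delta_k^\xi)\big)
\le\Omega\,(\Theta_k+\bw\cdot\Delta_k).
\]
Finally $\avg\Omega^\xi\ge\Omega$ by H\"older's inequality. The lemma follows.
\end{proof}

\section{Dimension ten: proofs of Theorems \ref{T1} and \ref{T2}.}\label{Sproof}

\begin{proof}[Proof of Theorem \ref{T2}]
By continuity we may assume that $V$ is smooth. An inequality
$\Theta_k+\bw\cdot\Delta_k<\theta$ implies, in the notation of Lemma
\ref{Llift}, that
\[
\alpha^2\le\theta/w_2,\qquad \beta^2\le\theta/w_3,\qquad
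(\alpha+\beta)^2\le\theta\,(1/w_2+1/w_3).
\]
Also $(1+\alpha)(1+\beta)\le(1+\frac{\alpha+\beta}2)^2$. This gives the
following upper bounds and admissible values of $\Lambda_j$.
\[\small
\begin{array}{c|c|c|c|c}
k&\theta&\bw&\alpha,\ \beta,\ \alpha+\beta&\Lambda_1,\dots,\Lambda_4\\ \hline
1&0.2302&2.8,\,13,\,13,\,3.5&0.134,\,0.134,\,0.189&1.789,\,1.797,\,2.111,\,2.329\\
2&0.2064&3.19,\,12.3,\,11.3,\,2.36&0.130,\,0.136,\,0.188&1.695,\,1.733,\,2.032,\,2.259\\
1&0.2064&1.88,\,7.09,\,5.56,\,1.04&0.171,\,0.193,\,0.258&1.848,\,1.912,\,2.324,\,2.698
\end{array}
\]
Suppose that the first inequality of the theorem fails. By Lemma \ref{Llift} and
the first row, some $9$-dimensional projection of $V$ satisfies
\[
\Theta_0+(1.5,\ 7,\ 6,\ 1.5)\cdot\Delta_0<0.2302 .
\]
This contradicts Lemma \ref{Lbase}(1).

Suppose that the second inequality fails. By the second row, some
$9$-dimensional projection satisfies
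\[
\Theta_1+(1.88,\ 7.09,\ 5.56,\ 1.04)\cdot\Delta_1<0.2064 .
\]
By the third row, some $8$-dimensional projection of that set satisfies
\[
\Theta_0+(1,\ 3.7,\ 2.3,\ 0.38)\cdot\Delta_0<0.2064 .
\]
This contradicts Lemma \ref{Lbase}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $n\le9$ see \cite[Proposition 1.1]{HH2}. Let $n=10$, and suppose that $S_V$
has a root with real part $r\ge0$. Since $S_{V+rB^{10}}(t)=S_V(t+r)$, the
Steiner polynomial of $V+rB^{10}$ has a root on the imaginary axis. This root is
not $0$. After a dilation we obtain a solid set whose Steiner polynomial
vanishes at $i$. For this set, Lemma \ref{Lpoly} contradicts Theorem \ref{T2}.
\end{proof}

\section{Weyl polynomials in low dimension: proof of Theorem \ref{T3}.}

Write \eqref{weyl} as $\sum_{l=0}^\mu b_lt^{2l}$, where $\mu=[n/2]$. For
$1\le l\le\mu-1$,
\begin{gather*}
\frac{b_l^2}{b_{l-1}b_{l+1}}
=\kappa_l\,\frac{a_{2l+1}^2}{a_{2l-1}a_{2l+3}}\ge\kappa_l,\\
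\kappa_l=\frac{l+1}l\cdot\frac{p+2l+2}{p+2l}\cdot
\frac{(n-2l+2)(n-2l+1)}{(n-2l)(n-2l-1)} .
\end{gather*}
The numbers $\kappa_l$ are strictly decreasing in $p$ and in $n$.

\begin{proof}[Proof of Statement 1]
The case $\mu=1$ is trivial. For $p=\infty$ the numbers $\kappa_l$ are as
follows.
\[
\begin{array}{c|c|c|c|c|c|c}
n&4&5&6&7&8&9\\ \hline
\kappa_1,\kappa_2,\dots&12&\frac{20}3&5,\ 9&\frac{21}5,\ 5&
\frac{56}{15},\ \frac{15}4,\ 8&\frac{24}7,\ \frac{63}{20},\ \frac{40}9
\end{array}
\]
For $(n,p)=(8,26)$ we have $\kappa_1=\kappa_2=4$. For $(n,p)=(9,3)$ we have
$\kappa_1=4.8$ and $\kappa_2=4.05$. So in all the cases considered
$\kappa_l\ge4$, with strict inequality when $\mu=2$.

We now use Hutchinson's argument \cite{Hu}. Let $f(x)=\sum(-1)^jb_jx^j$ and
$x_l=\sqrt{b_{l-1}/b_{l+1}}$, so that $x_1<\dots<x_{\mu-1}$. At $x=x_l$ the
terms $b_jx^j$ decrease strictly on both sides of $j=l$. The two neighbours of
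the $l$-th term are each at most half of it. Hence $(-1)^lf(x_l)>0$; the
inequality is strict because either $\kappa_l>4$ or there are further terms.
Thus $f$ has $\mu$ distinct positive roots, and $W^p_{\mathscr M}(t)=f(-t^2)$ is
conservative.
\end{proof}

\begin{proof}[Proof of Statement 2]
Let $N=n+1$ and $m<N$. We use the cones
\[
V_R=\{(x,v)\in\R^m\times\R^{N-m}:\ |x|+|v|/R\le1\},
\]
which play the role of the tangential bodies in \cite{HH1}. Rescale $v$ by
$1/R$ and let $R\to\infty$. Then
\[
R^{m-N}S_{V_R}(t)\to\omega_m\int_{|v|\le1}(1-|v|+t)^m\,dv
=\frac{\omega_m\omega_{N-m}}{\binom Nm}\sum_{k=0}^m\binom Nkt^k .
\]
So, up to a factor, $(a_k(V_R))$ tends to the sequence equal to $1$ for $k\le m$
and to $0$ for $k>m$. Non-real roots in the variable $t^2$ persist under small
perturbations, in particular under smoothing. It therefore suffices to find such
a root for the limit of \eqref{weyl}.

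If $\kappa_1<4$, take $m=5$. The limit is a quadratic polynomial in $t^2$ with
negative discriminant. This covers $n\ge8$, $p\ge27$.

It remains to treat $n\ge12$ with $\kappa_1\ge4$. Then $\kappa_2\le27/8$.
Equality holds only for $(n,p)=(12,1)$, and there $\kappa_1>4$. Take $m=7$.
After $t^2$ is replaced by a suitable negative multiple of $x$, the limit is
proportional to
\[
f(x)=\kappa_1^{-1}-x+x^2-\kappa_2^{-1}x^3 .
\]
For $x\ge3/8$,
\[
f(x)<\tfrac14-x+x^2-\tfrac8{27}x^3=-\tfrac8{27}(x-\tfrac38)(x-\tfrac32)^2\le0 .
\]
For $x\le3/8$ we have $f'(x)<0$. So $f$ has two non-real roots.
\end{proof}

\section{The entire functions of squeezed balls: proof of Theorem \ref{T4}.}

For $\lambda>0$ we have $M_\lambda=2\lambda I_\lambda$, where
\[
I_\lambda(z)=\int_0^1\xi(1-\xi^2)^{\lambda-1}e^{z\xi}\,d\xi .
\]

\begin{lem}\label{Laxis}
If $1\le\lambda<2$, then $I_\lambda$ has no roots on the imaginary axis.
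\end{lem}

\begin{proof}
Clearly $I_\lambda(0)>0$, and $\operatorname{Im}I_\lambda(iy)>0$ for
$0<y\le\pi$. By symmetry it remains to consider $y>\pi$. Move the path of
integration to the vertical rays that start at $0$ and at $1$. This gives
$I_\lambda(iy)=-A-J$, where
\[
A=\int_0^\infty s(1+s^2)^{\lambda-1}e^{-ys}\,ds,\qquad
J=\frac{iy}{2\lambda}\int_1^{1+i\infty}(1-\xi^2)^\lambda e^{iy\xi}\,d\xi .
\]
In $J$ we have integrated by parts. Substitute $\xi=1+iv/y$. Hankel's integral
for $H^{(1)}_\nu$ \cite[\S6.12]{Wat} gives
\[
|J|=2^{\lambda-1}\Gamma(\lambda)\,y^{-\lambda}\sqrt{\pi y/2}\;
\big|H^{(1)}_{\lambda+1/2}(y)\big|
\ge2^{\lambda-1}\Gamma(\lambda)\,y^{-\lambda}.
\]
Here we used that $y|H^{(1)}_\nu(y)|^2$ decreases to $2/\pi$ when $\nu>1/2$
\cite[\S13.74]{Wat}.

Next apply Jensen's inequality to the probability measure $y^2se^{-ys}ds$:
\[
A\le y^{-2}(1+6y^{-2})^{\lambda-1}\le2^{\lambda-1}y^{-2}.
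\]
Finally, $\log\Gamma$ is convex, and at the point $2$ it has value $0$ and slope
less than $1$. So $\Gamma(\lambda)>e^{\lambda-2}>y^{\lambda-2}$. Hence $A<|J|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Statement (1) is proved in \cite[Section 13]{K} for $\lambda\le1$ and for
$\lambda=2$. Fix $\lambda_0\in(1,2)$ and let $1\le\lambda\le\lambda_0$. We have
\[
e^{-z}I_\lambda(z)=\int_0^1(1-s)\,s^{\lambda-1}(2-s)^{\lambda-1}e^{-sz}\,ds .
\]
For $0\le\arg z\le\pi/2$, move the path to the rays that start at $0$ and at $1$
and have direction $e^{-i\pi/4}$. Watson's lemma gives, uniformly in $\lambda$
and $\arg z$,
\[
e^{-z}I_\lambda(z)=2^{\lambda-1}\Gamma(\lambda)\,z^{-\lambda}+O(|z|^{-2}),
\qquad|z|\to\infty .
\]
Since $\lambda_0<2$, the roots of these functions in the half plane
$\operatorname{Re}z\ge0$ lie in one fixed disc. By Lemma \ref{Laxis} and the
argument principle, their number does not depend on $\lambda$. It is zero for
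$\lambda=1$. This proves (1).

The other statements follow by the reductions made in \cite{K}, which we recall.
The function $M_\lambda$ has exponential type and positive Taylor coefficients.
By (1) it belongs to the Hurwitz class of \cite[Section 5]{K}. By the
Hermite--Biehler theorem for entire functions, the roots of
$M_\lambda(iy)+M_\lambda(-iy)$ are real and simple. With $t=-y^2/4$ this is (2).

The Jensen polynomials of a function of the Hurwitz class are dissipative
\cite[Section 5]{K}. In particular,
\[
P_n(t)=\sum_{k=0}^n\binom nk
\frac{\Gamma(\frac k2+1)}{\Gamma(\frac k2+\frac52)}\,t^k
\]
is dissipative. By \cite[Sections 3 and 11]{K}, the polynomial
$t^{-3}S_{B^n\times0^3}(t)$ is proportional to $P_n$, and
$W^3_{\partial(B^n\times0)}$ is proportional to the even part of $P_n$. This
even part is conservative by the Hermite--Biehler theorem.
\end{proof}

\section{Concluding remarks.}

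\noindent\textbf{1.} The last dimension in which all Euclidean Steiner
polynomials are dissipative is $10$ or $11$. Our method does not tell which. In
dimension $10$ a reverse inequality with a constant near $0.23$ was enough. In
dimension $11$ the log-concave sequence
\[
(\theta^2,\theta,1,1,1,1,1,1,0,0,0,0)
\]
already gives an imaginary root for some $\theta$ close to $0.9$. Excluding it
would require an almost sharp reverse inequality, which Lemma \ref{Lzhang} does
not provide.

\medskip
\noindent\textbf{Question.} \emph{Is the Steiner polynomial of every solid
compact convex set in $\R^{11}$ dissipative?}

\medskip
\noindent\textbf{2.} For an individual index $p$, Theorem \ref{T3} is complete
when $n\le8$ and when $n\ge12$. It leaves undecided some pairs $(n,p)$ with
$9\le n\le11$ and $p\le26$.

\begin{thebibliography}{HHS}
\bibitem[AB]{AB} D.~Alonso-Guti\'errez, S.~Brazitikos, \emph{Reverse
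Loomis--Whitney inequalities via isotropicity}, arXiv:2001.11876.
\bibitem[CCP]{CCP} Y.-K.~Cho, S.-Y.~Chung, Y.~W.~Park, \emph{Partial fraction
expansions and zeros of Hankel transforms}, arXiv:2311.04385.
\bibitem[GZ]{GZ} R.~J.~Gardner, G.~Zhang, \emph{Affine inequalities and radial
mean bodies}, Amer. J. Math. \textbf{120} (1998), 505--528.
\bibitem[HH1]{HH1} M.~Henk, M.~A.~Hern\'andez Cifre, \emph{Notes on the roots of
Steiner polynomials}, Rev. Mat. Iberoam. \textbf{24} (2008), 631--644.
\bibitem[HH2]{HH2} M.~Henk, M.~A.~Hern\'andez Cifre, \emph{On the location of
roots of Steiner polynomials}, Bull. Braz. Math. Soc. \textbf{42} (2011),
153--170.
\bibitem[HHS]{HHS} M.~Henk, M.~A.~Hern\'andez Cifre, E.~Saor\'in, \emph{Steiner
polynomials via ultra-logconcave sequences}, Commun. Contemp. Math. \textbf{14}
(2012); arXiv:1112.4741.
\bibitem[Hu]{Hu} J.~I.~Hutchinson, \emph{On a remarkable class of entire
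functions}, Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.
\bibitem[K]{K} V.~Katsnelson, \emph{On H.~Weyl and J.~Steiner polynomials},
Complex Anal. Oper. Theory \textbf{3} (2009), 147--220; arXiv:0803.2346.
\bibitem[Sch]{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem[SvH]{SvH} Y.~Shenfeld, R.~van Handel, \emph{Mixed volumes and the
Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.
\bibitem[Te]{Te} B.~Teissier, \emph{Bonnesen-type inequalities in algebraic
geometry, I}, in: Seminar on Differential Geometry, Princeton University Press,
1982, 85--105.
\bibitem[Wat]{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem[Zh]{Zh} G.~Zhang, \emph{Restricted chord projection and affine
inequalities}, Geom. Dedicata \textbf{39} (1991), 213--222.
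\end{thebibliography}
\end{document}
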